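\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aut}{\mathfrak{aut}_{CR}}
\newcommand{\oz}{\bar z}
\newcommand{\oL}{\bar L}

\begin{document}

\title[Normal forms for five dimensional CR manifolds]{A short construction of convergent normal forms for five dimensional totally nondegenerate CR manifolds in $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by hand, of a corrected form of Sabzevari's normal form theorem for real-analytic five dimensional totally nondegenerate CR submanifolds of $\C^4$. The Cauchy--Kovalevskaya theorem reduces the construction to a first order system for a surface, and one majorant estimate solves this system. The original statement needs three corrections, and we prove that each is necessary. In particular, one of its normalizations in the generic branch can diverge, and has to be moved to another coordinate axis. The branch left open in the original work is settled as well.
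\end{abstract}

\maketitle

\section{Introduction}

Since the works of Cartan \cite{Cartan} and of Chern and Moser \cite{CM}, CR manifolds have been classified in two ways: by a canonical frame on a bundle over the manifold, and by a normal form of the defining equations. The second way raises an analytic question that the first does not, because a formal normalization need not converge.

A generic real-analytic submanifold $M^5\subset\C^4$ is \emph{totally nondegenerate} if a generator $L$ of $T^{1,0}M$, its conjugate, and the brackets
\[
T_L=[L,\oL],\qquad Z_L=[L,T_L],\qquad W_L=[\oL,T_L]=-\overline{Z_L}
\]
span $\C\otimes TM$. In coordinates $z$, $w^\nu=u_\nu+iv^\nu$, the model of this class is Beloshapka's cubic \cite{Bel}, which we scale as
\begin{equation}\label{model}
v^1=z\oz,\qquad v^2=\re (z^2\oz),\qquad v^3=\im (z^2\oz).
\end{equation}
Merker and Sabzevari \cite{MS} reduced the equivalence problem of the class to absolute parallelisms; see also \cite{MPS}. Normal forms were then obtained by Sabzevari \cite[Theorem 1.1]{Sab}, using equivariant moving frames and {\sc Maple} computations up to order seven. Convergence is regarded there as a consequence of the method. A general convergence theorem, for well-posed cross-sections, was proved later by Olver, Sabzevari and Valiquette \cite{OSV} by means of involutive systems. It is applied to six dimensional CR manifolds in \cite{Sab26}.

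We reprove the theorem of \cite{Sab} without these tools. The point is that the Taylor coefficients to be normalized are iterated brackets of $L$ and $\oL$, so a few brackets replace the order by order computations. The normalizing conditions are Sabzevari's. Our frame is an elementary version of the parallelisms in \cite{Tanaka,MS,MPS}. The idea of recovering coordinates from a distinguished submanifold comes from the chains of \cite{CM}.

Section \ref{s-frame} constructs the frame. Section \ref{s-prel} reduces the choice of coordinates to the choice of a surface in $M$. In Section \ref{s-nf} we find and solve the equations of this surface. Sections \ref{s-1}--\ref{s-3} treat the three branches and finish the proof. Section \ref{s-counter}, on which the proof does not depend, contains the counterexamples.

To state the result, write $M$ as
\[
v^\nu=\Phi^\nu(z,\oz,u)=\sum_{j,k}V^\nu_{jk}(u)\,\frac{z^j\oz^k}{j!\,k!},\qquad V_{kj}=\overline{V_{jk}},\qquad \partial_\nu=\partial/\partial u_\nu .
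\]
The coefficient $V^\nu_{Z^j\bar Z^kU^l}$ of \cite{Sab} is $\partial_u^lV^\nu_{jk}(0)$. Let $S$ be the plane $u_1=0$ in $u$-space, and let $\ell_2,\ell_3$ be the $u_2$- and $u_3$-axes. The \emph{partial normal form} of \cite{Sab} is defined by
\begin{gather}
V_{j0}=0\ \ (j\ge0),\qquad V_{11}=(1,0,0),\qquad V^1_{21}=0,\qquad V^2_{21}=1,\qquad V^2_{j1}=0\ \ (j\geq3),\label{pre}\\
V^3_{21}=-i,\ \ V^2_{22}=V^1_{31}=0\ \text{ on }S,\qquad V^3_{22}=0\ \text{ on }\ell_3,\qquad V^1_{22}=0\ \text{ on }\ell_2.\label{part}
\end{gather}
The branches depend on the values at the origin of
\begin{gather*}
R=V^3_{31},\qquad Q=\partial_1V^3_{21},\qquad H=V^2_{32},\qquad K=\partial_2V^3_{22},\\
I=\partial_1(V^2_{22}+iV^3_{22}),\qquad J=\partial_1V^1_{31}+\tfrac{3i}4K .
\end{gather*}
We write $R\equiv0$ if $R$ vanishes for the normal forms at all nearby base points, and likewise for the others. This is the sense in which \cite{Sab} uses its vanishing assumptions. The \emph{initial vector} of a coordinate system is the vector $e\in T_0^{1,0}M$ with $dz(e)=1$.

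\begin{Theorem}\label{main}
Every germ of a real-analytic totally nondegenerate $M^5\subset\C^4$ can be brought holomorphically to the partial normal form \eqref{pre}--\eqref{part}. In the branches below one can also achieve the listed normalizations, and the normalizing map is then uniquely determined by its initial vector.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|c|c|}
\hline
{\rm Branch}&{\rm Assumptions}&{\rm Further normalizations}&{\rm Choices of $e$}&$\dim\aut$\\ \hline
$1$&$R\ne0$&$V^3_{31}=1$, $\re V^1_{41}=0$ {\rm on} $\ell_2$&$3$&$\le5$\\ \hline
$2$&$R\equiv0$, $Q\ne0$&$\partial_1V^3_{21}=1$ {\rm on} $\ell_3$, $\im V^2_{32}=0$ {\rm on} $\ell_2$&$2$&$\le5$\\ \hline
$3$&$R\equiv Q\equiv0$&$V^1_{32}=0$ {\rm on} $\ell_3$, $\im V^2_{32}=0$ {\rm on} $\ell_2$&{\rm all}&\\ \hline
{\rm 3a}&$I\ne0$ {\rm or} $J\ne0$&{\rm also $I=1$ or $J=1$, respectively}&{\rm $1$ or $2$}&$\le5$\\ \hline
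{\rm 3b}&$I\equiv J\equiv0$, $(H,K)\ne0$&{\rm also} $H^2+|K|=1$&{\rm a circle}&$6$\\ \hline
{\rm 3c}&$I\equiv J\equiv0$, $H=K=0$&{\rm the form is \eqref{model}}&{\rm all}&$7$\\ \hline
\end{tabular}
\end{center}
In Branches $1$, $2$ and {\rm 3a} the equivalence problem reduces to an $\{e\}$-structure on $M$, and the dimension is $5$ exactly when $M$ is locally homogeneous. In {\rm 3b} it reduces to an $\{e\}$-structure on a circle bundle over $M$. In {\rm 3b} and {\rm 3c} the normalizing map is unique up to the isotropy group, which has dimension $1$ and $2$, respectively. Outside {\rm 3b} and {\rm 3c} one always has $\dim\aut\le5$.

In Branches $2$ and $3$, $V^3_{j1}=0$ for $j\ge3$, and $V^3_{32}=-iV^2_{32}$ on $S$. In Branch $3$, moreover, $V^1_{41}$, $\partial_1\partial_2V^3_{21}$ and $\partial_1\partial_3V^3_{21}$ vanish at the origin.
\end{Theorem}

The last relations give the shape of the expansions displayed in \cite{Sab}. The theorem also shows that the cubic is the only member of the class with $\dim\aut=7$.

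The statement printed in \cite{Sab} (we refer to the arXiv version) is false in three respects, and Theorem \ref{main} corrects them.
\begin{enumerate}
\item It gives $\dim\aut=5$ where we have $\le5$. Equality can fail (Proposition \ref{c-dim}).
\item Its Branch 3-1, where one of $I$, $\partial_1V^1_{31}$, $K$ is nonzero, contains manifolds with $\dim\aut=6$ (Proposition \ref{c-six}). This is why we split it between 3a and 3b.
\item In Branch 1 it requires $V^3_{31}=1$ on $\ell_3$ instead of $\ell_2$. For some $M$, no holomorphic map achieves that normal form (Proposition \ref{c-div}).
\end{enumerate}
Its other branches are covered as printed. Its Branch 3-3 assumes that $H,I,J,K$ vanish identically, so it is our 3c. Hence 3-3-3 consists of the cubic, while 3-3-1 and 3-3-2 are empty. Branch 3-2, which \cite{Sab} leaves open, is the case $K=0$ of 3b.

\section{The canonical frame}\label{s-frame}

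All objects are real-analytic germs. We use the following classical facts. Analytic CR manifolds embed generically, and analytic CR diffeomorphisms between generic submanifolds extend biholomorphically \cite{BER}. A map or a vector field preserving a frame is determined by its value at one point. Two frames with the same constant structure functions are locally equivalent, by a map taking any given point to any given point \cite{Olver}.

Let $P$ be the bundle of nonzero vectors of $T^{1,0}M$. Given a section $L$, write its points as $\lambda L$ with $\lambda\in\C^*$. The fields $E=\lambda\partial_\lambda$ and $F=\bar E$ do not depend on $L$. Consider the fields $X$ on $P$ that project at each $e\in P$ to $e$ and satisfy $[E,X]=X$, $[F,X]=0$. They are the fields $X=\lambda(L-\alpha E-\beta F)$, where $\alpha,\beta$ are functions on $M$. Put
\[
Y=\bar X,\quad T=[X,Y],\quad Z=[X,T],\quad W=[Y,T],\quad A=[X,Z],\quad B=[Y,Z]=[X,W]=-\bar B .
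\]
Then $X,Y,T,Z,W,E,F$ is a frame on $P$. Subscripts such as $A_Z$ denote components in it. A function or field has \emph{weight} $(j,k)$ if $E$ and $F$ act on it with eigenvalues $j$ and $k$. Thus $X,Y,T,Z,W$ have weights $(1,0),(0,1),(1,1),(2,1),(1,2)$.

Identify $M$ with the section $\lambda=1$, so that $L=X+\alpha E+\beta F$. Put $h=\alpha+\beta$ and $m=\alpha+2\beta$. Taking brackets gives
\begin{gather}
T_L=T+\beta Y-\bar\beta X+\theta E-\bar\theta F,\qquad Z_L=Z+mT+nY+cX+\xi E+\eta F,\label{TZ}\\
\theta=L\bar\beta-\oL\alpha,\qquad n=L\beta+\beta^2,\qquad c=-L\bar\beta-\theta-\alpha\bar\beta,\qquad \xi=L\theta-T_L\alpha ,\label{nc}
\end{gather}
and then
\begin{equation}\label{four}
\begin{aligned}
{}[L,Z_L]&=A+3hZ+(Lm+n+hm)T+(Ln+\beta n)Y+(Lc+\alpha c-\xi)X&&\bmod E,F,\\
[\oL,Z_L]&=B+\bar mZ+mW+(\oL m-c+\bar hm)T+(\oL n+\bar\alpha n-\eta)Y&&\bmod X,E,F.
\end{aligned}
\end{equation}
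The $Z$- and $W$-components of the left sides are their coefficients of $Z_L$ and $W_L$ on $M$, so they do not depend on $\alpha,\beta$. Hence exactly one choice of $h,m$ makes $A_Z=B_W=0$. Then $B_Z=0$ too, since $\bar B=-B$. We fix this $X$.

The resulting frame is canonical: CR diffeomorphisms lift to maps preserving it, and such maps descend to CR diffeomorphisms. Put
\[
r=A_W,\qquad q=A_T,\qquad p=B_T=\bar p ,
\]
of weights $(2,-1)$, $(2,0)$ and $(1,1)$. Modulo $L,\oL$, formulas \eqref{nc} and \eqref{four} give
\begin{gather}
[L,Z_L]=\tau T_L+3hZ_L+rW_L,\qquad [\oL,Z_L]=\pi T_L+\bar mZ_L+mW_L,\label{str}\\
\tau=q+2n+Lh-m^2-h^2-r\bar m,\qquad \pi=p+\oL m-c+\cdots=p+4\re\oL\beta+\cdots,\label{taupi}
\end{gather}
where the dots are quadratic forms in $\alpha,\beta,\bar\alpha,\bar\beta$.

\begin{Lemma}\label{reduce}
Suppose that a structure function of the frame, or a derivative of one along the frame, has weight $(j,k)$ with $j\ne\pm k$ and is nonzero over $0$. Then the equivalence problem reduces to an $\{e\}$-structure on $M$. Moreover $\dim\aut\le5$, with equality exactly when $M$ is locally homogeneous.
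\end{Lemma}

\begin{proof}
A nonzero level set of the function consists of $|j-k|$ sections of $P$. Along each, $X,Y,T,Z,W$ project to a frame on $M$. Every infinitesimal automorphism preserves this frame, so it is determined by its value at $0$.
\end{proof}

\section{Preliminary materials}\label{s-prel}

From now on $L$ is the section with $Lz=1$. All brackets of $L,\oL$ annihilate $z$ and $\oz$, so \eqref{str} holds exactly. Let $\Gamma=M\cap\{z=0\}$, parametrized by $u$. We regard $V_{jk}$ as the vector field $\sum V^\nu_{jk}\partial_\nu$ on $\Gamma$.

Suppose that all $V_{j0}$ vanish, and write $\Phi=\oz\varphi(z,u)+\oz^2\psi(z,u)+\cdots$. On the complexification of $M$, in the coordinates $(z,\oz,\bar w)$, we have $L=\partial_z$ and $\oL=\partial_{\oz}+\Xi\cdot\partial_{\bar w}$. Here $\Xi=-2i(1+i\Phi_u)^{-1}\Phi_{\oz}$, evaluated at $u=\bar w+i\Phi$. On expanding, the two terms in $\varphi_u\varphi$ cancel, so
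\begin{equation}\label{Xi}
\Xi=-2i\big(\varphi(z,\bar w)+2\oz\,\psi(z,\bar w)\big)+O(\oz^2).
\end{equation}
Since $\Xi$ vanishes on $\Gamma$, it follows that along $\Gamma$
\begin{equation}\label{dict}
\ad_L^j\oL=-2iV_{j1},\qquad [\oL,\ad_L^j\oL]=-2iV_{j2}\qquad(j\ge1).
\end{equation}
Thus \eqref{str} becomes
\begin{equation}\label{V4}
V_{31}=\tau V_{11}+3hV_{21}+rV_{12},\qquad V_{22}=\pi V_{11}+\bar mV_{21}+mV_{12}.
\end{equation}
Call coordinates \emph{prenormal} if they satisfy \eqref{pre}. In such coordinates, along $\Gamma$,
\[
V^1_{31}=\tau,\qquad 3h+r=0,\qquad V^1_{22}=\pi,\qquad V^2_{22}=2\re m .
\]
Let $\mathcal D$ be the span of $L,\oL,T_L$.

\begin{Lemma}\label{bulk}
Let $\sigma:(\R^2,0)\to(M,0)$ be analytic, with $\partial_s\sigma,\partial_t\sigma$ independent modulo $\mathcal D$. There is exactly one system of prenormal holomorphic coordinates in which $\sigma(s,t)$ is the point $z=0$, $u=(0,s,t)$.
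\end{Lemma}

\begin{proof}
In prenormal coordinates the derivatives $\Gamma_\nu=\partial_\nu\Gamma$ satisfy
\begin{equation}\label{CK}
Z_L=-2i(\Gamma_2+V^3_{21}\Gamma_3),\qquad \beta=m+r/3,\qquad \Gamma_1=\tfrac i2(T+\beta Y-\bar\beta X),
\end{equation}
where the frame is evaluated at $L$ and projected to $M$. Read the first equation modulo $\mathcal D$. There $Z$ and $\bar Z$ are independent, and replacing $L$ by $\lambda L$ multiplies $Z$ by $\lambda^2\bar\lambda$. Since $\lambda\mapsto\lambda^2\bar\lambda$ is a diffeomorphism of $\C^*$, the equation determines $L$ and $V^3_{21}$ as analytic functions of $\Gamma,\Gamma_2,\Gamma_3$. Its $T$-component then determines $m$. So the last equation is a real Cauchy--Kovalevskaya system for $\Gamma$. It has a unique analytic solution with $\Gamma(0,s,t)=\sigma(s,t)$.

This solution is transversal to $T^cM$, hence totally real. Choose coordinates with $\Gamma(u)=(0,u)$ and with the $z$-axis tangent to $T_0^cM$. Write $M$ as $w=\Theta(z,\oz,\bar w)$ and substitute $w=\Theta(z,0,w')$. This makes all $V_{j0}$ vanish. In such coordinates $\{z=0\}$ is the complexification of $\Gamma$, and $\{w=u\}$ is the Segre curve of $\Gamma(u)$. So they are unique up to changes $z\mapsto f(z,w)$ with $f(0,w)=0$. By \eqref{Xi}, such a change replaces $\varphi$ by $\tilde\varphi$, where
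\[
\tilde\varphi(f(z,u),u)=\varphi(z,u)\big/\,\overline{f_z(0,u)} .
\]
Both $V_{11}$ and $\Gamma_1$ lie in the line $\mathcal D\cap T\Gamma$, so $V^2_{11}=V^3_{11}=0$. Also $V^2_{21}\ne0$, because $V_{21},V_{12}$ are independent modulo $\mathcal D$. Therefore exactly one $f$ makes the second component of $\tilde\varphi$ equal to $z^2/2$.

After this change, $L$ is the vector used in \eqref{CK}, and $3h+r=V^2_{31}=0$. The parallel vectors $T_L$ and $-2i\Gamma_1$ have the same $T$-component, so they are equal. Hence $V_{11}=\partial_1$, and $\beta$ and $m$ have the values used in \eqref{CK}. Comparing $T$-components in $Z_L=-2iV_{21}$ now gives $V^1_{21}=0$.
\end{proof}

\section{Normal form construction}\label{s-nf}

It remains to choose $\sigma$. We work in the coordinates of Lemma \ref{bulk}, write $(s,t)=(u_2,u_3)$, and put $D=\partial_s-i\partial_t$.

\subsection{The conditions on the plane}
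The condition $V^3_{21}=-i$ on $S$ says that $Z_L=-2iD$ on $S$. By \eqref{CK}, it holds exactly when $D\sigma$ has no $W$-component. Assume this. Then \eqref{V4} gives
\begin{equation}\label{R}
V^3_{31}=2ir,\qquad V^3_{22}=-2\im m\qquad\text{on }S.
\end{equation}
So the conditions on $V^2_{22}$ and $V^3_{22}$ in \eqref{part} say that $\re m=0$ on $S$ and $m=0$ on $\ell_3$. Assume these too.

Bracket \eqref{str} once more, and use \eqref{dict} and $[T_L,Z_L]=[L,[\oL,Z_L]]-[\oL,[L,Z_L]]$. Along $\Gamma$ we get
\begin{align}
V_{41}&=(L\tau+3h\tau+r\pi)V_{11}+(3Lh+\tau+9h^2+r\bar m)V_{21}+(Lr+3hr+rm)V_{12},\label{V41}\\
V_{32}&=(\oL\tau)V_{11}+3(\oL h)V_{21}+(\oL r+\tau)V_{12}+3hV_{22}+rV_{13},\label{V32}\\
-2i\,\partial_1V_{21}&=(L\pi)V_{11}+(L\bar m+\pi)V_{21}+(Lm)V_{12}+\bar mV_{31}+mV_{22}-V_{32}.\label{V211}
\end{align}
The equation $V^2_{41}=0$ reads $3Lh+\tau+Lr+2r\re m=0$. Inserting it in \eqref{taupi} yields
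\begin{equation}\label{tau}
\tfrac43\tau=2n+q-m^2-h^2-r\bar m-\tfrac13Lr-\tfrac23r\re m\qquad\text{on }\Gamma .
\end{equation}

For functions on $S$, write $f\simeq g$ if $f-g$ is a universal polynomial in $m,\bar m$, the structure functions, and their derivatives along the frame, evaluated at $L$. For instance $h,\alpha,\beta\simeq0$, and hence $Lr,\oL r\simeq0$. By \eqref{tau}, the condition $V^1_{31}=\tau=0$ on $S$ prescribes $n$ as such a polynomial. Assume it. Then $n\simeq Lh\simeq Lm\simeq0$.

\subsection{The conditions on the axis $\ell_2$}
The second components of \eqref{V32} and \eqref{V211} give
\begin{equation}\label{two}
V^2_{32}=3\oL h+\oL r=\pi+L\bar m+Lm\qquad\text{on }S.
\end{equation}
By \eqref{taupi} we also have $\pi\simeq\oL m-c$ and $\pi\simeq4\re(\oL m-\oL h)$. Therefore $L\bar m\simeq\pi+\bar c$ and $3\oL h\simeq2\pi+\bar c$, and so
\begin{equation}\label{c}
V^1_{22}=\pi\simeq-8\re c,\qquad \im V^2_{32}\simeq-\im c .
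\end{equation}
For Branch 1 we also need $V^1_{41}=L\tau+r\pi$. We have
\[
L\tau\simeq2Ln+LLh-rL\bar m,\qquad Ln\simeq-r\bar c,\qquad 3LLh+L\tau+rL\bar m+V^1_{41}\simeq0 .
\]
The first relation is the derivative of \eqref{taupi}. The second compares the $Y$-components of $[L,Z_L]$ in \eqref{four} and \eqref{str}. The third is $V^2_{51}=0$, computed by bracketing $\ad_L^2Z_L$, whose coefficients are those in \eqref{V41}, with $L$. Eliminating $Ln$ and $LLh$ gives $4L\tau+V^1_{41}\simeq-6r\bar c-4rL\bar m$, that is,
\begin{equation}\label{c1}
V^1_{41}\simeq-2r\bar c .
\end{equation}
So $V^1_{22}=\im V^2_{32}=0$ prescribes $c$ in terms of $L$ and $m$. If $r\notin\R$, so does $V^1_{22}=\re V^1_{41}=0$.

\subsection{The system for $\sigma$}
Fix a section $L_0$ of $P$, and let $X_0,\dots,W_0$ be the projections to $M$ of the frame along it. On $S$ write $L=\lambda L_0$, and put $a=\lambda^2\bar\lambda$, $b=|\lambda|^2m$, $c_0=\lambda c$. The conditions above take the form
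\begin{equation}\label{sys}
\begin{gathered}
-2iD\sigma=aZ_0+bT_0+\mathcal N(\sigma,a,b)\,Y_0+c_0X_0,\qquad \re b=0,\\
b=0\ \text{ on }\ell_3,\qquad c_0=\mathcal C(\sigma,a,b)\ \text{ on }\ell_2,\qquad \dot a=\mathcal H(\sigma,a,b,c_0)\ \text{ on }\ell .
\end{gathered}
\end{equation}
Here $\mathcal N,\mathcal C,\mathcal H$ are real-analytic. The last equation is still at our disposal: $\ell$ is one of the two axes, and the dot is the derivative along it. If $r\equiv0$, then \eqref{tau} gives $2n=m^2-q$, that is,
\begin{equation}\label{N}
\mathcal N=\tfrac12\big(b^2/a-a\,q(L_0)\big).
\end{equation}
This function does not involve $\bar a$, which is decisive below.

\begin{Lemma}\label{conv}
System \eqref{sys} has exactly one formal solution with $\sigma(0)=0$ and a given $a(0)\ne0$. It converges if $\ell=\ell_2$, and also if $r\equiv0$.
\end{Lemma}

\begin{proof}
In coordinates on $M$, write the part of $\sigma$ of degree $d$ as
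\[
\sigma_d=\phi_1Z_0-\bar\phi_1W_0+i\phi_2T_0+\phi_3X_0+\bar\phi_3Y_0 ,
\]
with the frame taken at $0$ and $\phi_2$ real. Given the parts of lower degree, the system prescribes successively: $\bar D\phi_1$, and $D\phi_1$ on $\ell$; then $\partial_s\phi_2$, and $\partial_t\phi_2$ on $\ell_3$; then $\bar D\phi_3$, and $D\phi_3$ on $\ell_2$. Each pair of data defines exactly one homogeneous polynomial of degree $d$. This proves the formal statement.

Let $y$ be the list of $\sigma,a,b,c_0$ and their conjugates. The components along $Z_0,T_0,X_0$ of the identity $\bar DD\sigma=D\bar D\sigma$ show that
\begin{equation}\label{compat}
\bar Da,\qquad \partial_sb,\qquad \bar Dc_0+D\overline{\mathcal N}\qquad\text{are analytic functions of }y.
\end{equation}

Take $\Lambda=2$ if $\ell=\ell_2$, and $\Lambda=1$ otherwise. For a series $f(s,t)$ put
\[
\|f\|=\sum_{d\ge0}\frac{x^d}{d!}\,\max_{j+k=d}\Lambda^{-k}\,|\partial_s^j\partial_t^kf(0)| .
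\]
Let $\ll$ denote coefficientwise inequality, and let a prime denote $d/dx$. The Leibniz rule gives $\|fg\|\ll\|f\|\,\|g\|$, and $f$ converges if $\|f\|$ does. Clearly
\[
\|\partial_sf\|,\ \|\partial_tf\|\ll2\|f\|',\qquad \|f\|'\ll\|\partial_sf\|+\|\partial_tf\| ,
\]
and $\|f\|'\ll\|\partial_sf\|$ if $f$ vanishes on $\ell_3$. Exchanging derivatives one at a time by means of $\partial_t=i\partial_s-i\bar D$, we also get
\begin{align}
\|f\|&\ll\|f|_{\ell^*}\|+x\|\bar Df\|&&\text{for }\ell^*=\ell\text{ and }\ell^*=\ell_2,\label{e1}\\
\|f\|'&\ll\|f|_{\ell_2}\|'+\|\bar Df\|&&\text{if }\Lambda=2.\label{e2}
\end{align}
Indeed, in degree $d$ there are at most $d$ exchanges, and each costs one derivative of $\bar Df$ of order $d-1$. When $\Lambda=2$, these costs carry the factors $\frac12,\frac14,\dots$.

Put $U=\sum_i\|y_i-y_i(0)\|$. Call a series in $x$ \emph{controlled} if it is $\ll\Omega(U)$ for some convergent series $\Omega$ with nonnegative coefficients. Sums and products of controlled series are controlled, and so is the norm of any analytic function of $y$. By \eqref{sys} and \eqref{compat}, $\|\sigma\|'$ and $\|b\|'$ are controlled, and so are $\|a|_\ell\|'$ and $\|\bar Da\|=\|D\bar a\|$.

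We claim that $\|D\overline{\mathcal N}\|$ is controlled. By the chain rule, only the term containing $Da$ is in question. If $\ell=\ell_2$, it is controlled by \eqref{e2}. If $r\equiv0$, it is absent by \eqref{N}. This proves the claim, and so $\|\bar Dc_0\|$ is controlled.

Using \eqref{e1} for $a$, we see that $\|f-f(0)\|$ is at most $x$ times a controlled series for $f=\sigma,b,a$. The same then holds for $f=\mathcal C(\sigma,a,b)$, and by \eqref{e1} for $f=c_0$. Summing, $U\ll x\,\Omega(U)$ for some $\Omega$. By induction on the degree, $U$ is majorized by the solution of $U_*=x\,\Omega(U_*)$. This solution converges by the implicit function theorem.
\end{proof}

Take $\ell=\ell_2$ and $\mathcal H=0$, and let $\mathcal C$ express $V^1_{22}=\im V^2_{32}=0$. Lemmas \ref{conv} and \ref{bulk} then give the partial normal form for every $M$. In each branch it remains to choose $\mathcal C$ and $\mathcal H$. The same two lemmas then give existence, and uniqueness for a given initial vector, since that vector is equivalent to $a(0)$.

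\section{Branch 1: $R\neq0$}\label{s-1}

By \eqref{R}, $R=2ir(e)$. As $r$ has weight $(2,-1)$, three vectors $e$ satisfy $R=1$. The condition $V^3_{31}=1$ on $\ell_2$ says that $2ir(L)=1$ there, and this expresses $a$ as an analytic function of $\sigma$. Its derivative along $\ell=\ell_2$ is the last equation of \eqref{sys}. Since $r(e)=-i/2$ is not real, \eqref{c} and \eqref{c1} provide $\mathcal C$. Lemma \ref{conv} applies, and Lemma \ref{reduce}, used with $r$, gives the remaining assertions on this branch.

\section{Branch 2: $R\equiv0$ and $Q\ne0$}\label{s-2}

Suppose that $r\equiv0$. Then $h=0$ on $\Gamma$. By \eqref{str} and induction, every $\ad_L^jZ_L$ is a combination of $T_L$ and $Z_L$. Since $V^2_{j1}=0$ for $j\geq3$, this gives $V^3_{j1}=0$ for $j\ge3$. On $S$ we have $\tau=Lh=0$, so \eqref{V32} gives $V^3_{32}=-iV^2_{32}$.

On $S$, the coefficient of $V_{12}$ on the right of \eqref{V211} is $Lm+m^2=n=(m^2-q)/2$. On the left it is $-\partial_1V^3_{21}$, because $V_{12}-V_{21}=2i\partial_3$. Hence
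\begin{equation}\label{Q}
\partial_1V^3_{21}=\tfrac12(q-m^2)\qquad\text{on }S.
\end{equation}

In particular $Q=q(e)/2$. As $q$ has weight $(2,0)$, in Branch 2 two vectors $e$ satisfy $Q=1$. Since $m=0$ on $\ell_3$, the condition $\partial_1V^3_{21}=1$ says that $q(L)=2$ there. Its derivative along $\ell=\ell_3$ is the last equation of \eqref{sys}, and \eqref{c} provides $\mathcal C$. Lemma \ref{conv} applies because $r\equiv0$. Lemma \ref{reduce}, used with $q$, completes this branch.

\section{Branch 3: $R\equiv Q\equiv0$}\label{s-3}

Now $r\equiv q\equiv0$. The first two paragraphs of Section \ref{s-2} remain valid. By \eqref{Q}, $\partial_1V^3_{21}$ vanishes to second order at the origin of $S$.

\subsection{The Jacobi identity}
Put $G=[T,Z]=[X,B]-[Y,A]$. Then $G_Z=p$, $G_W=0$, and
\begin{equation}\label{G}
\begin{aligned}
G_T&=Xp+B_Y+A_X,& G_X&=XB_X-YA_X-B_E,\\
G_Y&=XB_Y-YA_Y+A_F,& G_E&=XB_E-YA_E .
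\end{aligned}
\end{equation}
The components along $Z,W,T,X$ of the identity $[X,G]=[T,A]$ are
\begin{equation}\label{J1}
Xp+G_T=-A_X,\quad A_Y=0,\quad XG_T+G_Y=-A_E-A_F,\quad XG_X+pA_X-G_E=TA_X .
\end{equation}
The field $[W,Z]=[Y,G]-[T,B]$ has the components
\begin{equation}\label{J2}
[W,Z]_Z=Yp+B_X,\quad [W,Z]_W=G_T+B_Y,\quad [W,Z]_T=p^2+YG_T-G_X-Tp+B_E+B_F .
\end{equation}
Both $B$ and $[W,Z]$ are purely imaginary. So $B_X=-\overline{B_Y}$ and $B_F=-\overline{B_E}$, the first two components in \eqref{J2} are conjugate, and the third is real. Thus $G_T=Xp-2B_Y$. With \eqref{G} and \eqref{J1}, this gives
\begin{equation}\label{Xp}
B_Y=\tfrac25Xp,\qquad A_X=-\tfrac65Xp,\qquad G_T=\tfrac15Xp,\qquad [W,Z]_W=\tfrac35Xp .
\end{equation}

\subsection{The condition on the axis $\ell_3$}
At points of $\ell_3$ we have $\alpha=\beta=n=\tau=0$ and $T_Lh=0$. There $[L,Z_L]=0$ and $[\oL,Z_L]=\pi T_L$ by \eqref{str}, and $[T_L,Z_L]=0$ by \eqref{Q}. Moreover $[Z_L,W_L]=0$, since these fields are constant on $S$. Take the $X$-, $Y$-, $T$- and $W$-components of these four equations, respectively, using \eqref{TZ} and \eqref{four}:
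\begin{equation}\label{ax}
Lc=\xi-A_X,\qquad \oL n=\eta-B_Y,\qquad T_Lm=\xi+\eta-G_T,\qquad \xi+2\eta=[W,Z]_W .
\end{equation}
By \eqref{nc}, at these points $L\oL\beta=\oL n+T_Lm$ and $LL\bar\beta=-Lc-\xi+T_Lm$. The first component of \eqref{V211} gives $V^1_{32}=L\pi$. So \eqref{taupi}, \eqref{ax} and \eqref{Xp} yield
\[
V^1_{32}=Xp+2L\oL\beta+2LL\bar\beta=Xp+2A_X-2B_Y-4G_T+6\eta=6\eta-3Xp .
\]
Since $\xi=\frac35Xp-2\eta$, the condition $V^1_{32}=0$ on $\ell_3$ is equivalent to prescribing $\xi+\bar\eta$ as a function of $L$. But $-\frac14(\xi+\bar\eta)$ is the $E$-component of $\partial_t=\frac14(W_L-Z_L)$, the velocity of the curve $t\mapsto L(\sigma(0,t))$ in $P$. So the condition prescribes $\dot\lambda$, and it has the form of the last equation of \eqref{sys} with $\ell=\ell_3$. With $\mathcal C$ from \eqref{c}, Lemma \ref{conv} gives the normal form of Branch 3 for every initial vector.

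\subsection{The invariants}
We now evaluate at the origin of this normal form. Every term discarded in the derivation of \eqref{c1} vanishes there, because $A_Y=0$ and $\alpha=\beta=0$. Hence $V^1_{41}(0)=0$.

Next, $H$ is real and $\pi=Lm=0$. So \eqref{two} gives $\oL m=3\oL h=H$, and \eqref{taupi} gives $H=-\frac38p$ and $c=\frac58p$. From $\eta=\frac12Xp$ and \eqref{ax} we get $T_Lm=-\frac1{10}Xp$, while \eqref{V4} gives $I=2\partial_1\bar m$.

By \eqref{R}, $\partial_sm=-\frac i2K$ and $\partial_tm=0$, so $Z_Lm=W_Lm=-K$. The $T$-component of $[Z_L,W_L]=0$ is therefore $2K=[W,Z]_T-2pc+c^2$. The $Y$-component of $[T_L,Z_L]=0$ is $T_Ln=-K-G_Y$. By \eqref{tau}, $\partial_1V^1_{31}=\frac i2T_L\tau=\frac{3i}4T_Ln$. Altogether,
\begin{equation}\label{inv}
H=-\tfrac38p,\qquad I=\tfrac i{10}Yp,\qquad J=-\tfrac{3i}4G_Y,\qquad 2K=[W,Z]_T-\tfrac{55}{64}p^2,
\end{equation}
where the right sides are evaluated at $e$.

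\subsection{The subbranches}
The functions $Yp$ and $G_Y$ have weights $(1,2)$ and $(3,1)$. So Lemma \ref{reduce} settles Branch 3a.

Suppose that $Yp\equiv G_Y\equiv0$. As $p$ is real, $Xp=Tp=0$. Then \eqref{Xp}, \eqref{G} and \eqref{J1} give $B_X=B_Y=0$ and $A=0$. Since $[W,Z]_T=p^2+2B_E-\overline{B_E}$ is real, so is $k:=B_E$. The last equation of \eqref{J1} reads $-2Xk=0$. Hence
\[
A=0,\qquad B=pT+k(E-F),\qquad 2K=k+\tfrac9{64}p^2,
\]
and $X,Y,T,Z,W,E-F$ annihilate $p$ and $k$. All structure functions are now polynomials in $p$ and $k$.

If $(H,K)\ne0$, the set $H^2+|K|=1$ is a circle bundle over $M$. The six fields just listed form a frame on it with constant structure functions. So the automorphisms act simply transitively on this bundle, locally. Hence $\dim\aut=6$, and the isotropy group acts simply transitively on the admissible initial vectors. A normalizing map is determined by its initial vector, so it is unique up to isotropy. This is Branch 3b.

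If $H=K=0$, then $A=B=0$. The same holds for the cubic \eqref{model}, where $[L,Z_L]=[\oL,Z_L]=0$. The two frames have the same constant structure functions, so $M$ is equivalent to the cubic, with any prescribed initial vector. Hence $\dim\aut=7$, and the normalizing map is unique up to the isotropy group $\C^*$. This is Branch 3c.

Finally, if $M$ is in neither 3b nor 3c, then points arbitrarily close to $0$ belong to Branch 1, 2 or 3a. By analyticity, $\dim\aut\le5$ at $0$ as well. This completes the proof of Theorem \ref{main}.\qed

\section{Necessity of the corrections}\label{s-counter}

\begin{Proposition}\label{c-dim}
Branch $1$ contains manifolds with $\dim\aut<5$.
\end{Proposition}

\begin{proof}
Take two normal forms of Branch 1 that differ only by a term $|z|^{2N}$ in $v^1$. For large $N$, their frames from Lemma \ref{reduce} have the same structure functions at $0$. If both manifolds were homogeneous, these functions would be constant. The manifolds would then be equivalent by a map fixing $0$ and the initial vector. By uniqueness this map would be the identity, which is absurd.
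\end{proof}

The next example is modelled on the rolling of surfaces of constant curvature, cf.\ \cite{BM}.

\begin{Proposition}\label{c-six}
There is a manifold in Branch $3$ with $K\ne0$ and $\dim\aut=6$.
\end{Proposition}

\begin{proof}
Let $\mathsf e_j,\mathsf f_j,\mathsf h_j$ be the standard bases of two copies of $\mathfrak{sl}_2(\C)$. The conjugation $\bar{\mathsf e}_1=\mathsf f_1$, $\bar{\mathsf e}_2=-\mathsf f_2$ defines the Lie algebra of $SU(1,1)\times SU(2)$. Let $M$ be the quotient of this group by the circle generated by $i(\mathsf h_1+\mathsf h_2)$, with $T^{1,0}M$ spanned by the image of $X=\mathsf e_1+\mathsf e_2$. Then
\[
T=\mathsf h_1-\mathsf h_2,\quad Z=2(\mathsf e_2-\mathsf e_1),\quad W=2(\mathsf f_1+\mathsf f_2),\quad [X,Z]=0,\quad [Y,Z]=2(\mathsf h_1+\mathsf h_2).
\]
Locally the group is a hypersurface of $P$, on which $\mathsf h_1+\mathsf h_2=2(E-F)$. So $X$ extends by homogeneity to the canonical field, with $A=0$, $p=0$ and $k=4$. Thus $M$ is in Branch 3b, with $K=2$.
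\end{proof}

The normalization of \cite{Sab} in Branch 1 is system \eqref{sys} with $2ir(L)=1$ on $\ell=\ell_3$. It has three formal solutions, one for each initial vector, and a holomorphic normalization exists only if one of them converges. This is exactly the case that Lemma \ref{conv} excludes. That data on two different axes can cause divergence is known from Lemaire's example \cite{Lem}. Step 1 below is the polynomial family argument of Il'yashenko and P\'erez-Marco \cite{PM}.

\begin{Proposition}\label{c-div}
For some $M$ in Branch $1$, all three formal solutions diverge.
\end{Proposition}

\begin{proof}
Fix $M_0$ in Branch 1 and a large multiple $N$ of $4$. Let $\mathcal J$ be the set of germs with the same $N$-jet as $M_0$.

\emph{Step 1: families.} Consider a finite dimensional affine family $\Phi+\sum\mu_j\Psi_j$ in $\mathcal J$. System \eqref{sys} involves boundedly many derivatives of the defining functions. So, for large $N$, the parameters enter it only through products of the $\mu_j$ with coordinates of $\sigma$. By the recursion in Lemma \ref{conv}, $\sigma_d$ is a polynomial in $\mu$ of degree less than $d$.

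Suppose that $\sigma$ converges for a nonmeagre set of $\mu$. By Baire's theorem, the coefficients of $\sigma_d$ are bounded by $C^d$ on some cube of parameters. By Bernstein's inequality for polynomials, all coefficients of $\sigma_d$ as a polynomial in $(\mu,s,t)$ are then at most $C_1^d$. In particular $\sigma$ converges for every $\mu$. So it suffices to find a divergent member of $\mathcal J$ for each initial vector separately: a generic member of the family through these three germs then diverges for all three vectors.

Fix an initial vector, and assume that $\sigma$ converges for every member of $\mathcal J$. We may then take $M_0=\{v=\Phi\}$ in the normal form of \cite{Sab}. Put $\omega=(u_2u_3)^N$, and consider the family
\[
v=\Phi+\omega\cdot\big(2\re(\epsilon z^3\oz),\ 0,\ \vartheta z^2\oz^2+2\re(\kappa z^4\oz)\big),\qquad \epsilon,\kappa\in\C,\quad\vartheta\in\R .
\]
For $\epsilon=0$ it is in normal form, so $\sigma$ is the coordinate plane. Let $\delta\sigma$ be the part of $\sigma$ that is linear in $\epsilon,\bar\epsilon$.

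\emph{Step 2: a scaling limit.} Replace $\Phi$ by its dilate $\Phi_\rho$ under $(z,w^1,w^2,w^3)\mapsto(z/\rho,w^1/\rho^2,w^2/\rho^3,w^3/\rho^3)$, and require $V^3_{31}=\rho$ on $\ell_3$. This only multiplies the variables and parameters by powers of $\rho$. So $\delta\sigma_d$ becomes a Laurent polynomial in $\rho$, and its coefficients in all variables and parameters are still at most $C_1^d$. Note that $\Phi_0$ is the cubic.

Along the two axes, the terms containing $\omega$ do not affect the linearized system. There a structure function of weight $(j,k)$ is $O(\rho^{j+k})$, while $m=O(\rho)$, $c=O(\rho^2)$ and $2ir=\rho+O(\rho^2)$. The remainders in \eqref{c} and \eqref{c1} are homogeneous of total weight $2$ and $3$, where $m$ has weight $1$. Hence, after the conditions on $V^3_{31}$ and $V^1_{41}$ are divided by $\rho$, the linearized system is regular at $\rho=0$. Its conditions on $a$ and $c$ reduce there to
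\begin{equation}\label{bc}
\delta a=0\ \text{ on }\ell_3,\qquad \delta c=0\ \text{ on }\ell_2 .
\end{equation}
By the recursion in Lemma \ref{conv}, $\delta\sigma$ is regular at $\rho=0$ too. We now set $\rho=0$.

\emph{Step 3: the linearized equations.} Let $(z+f,w+g)$ be the infinitesimal change of coordinates, with $f=\sum f_j(w)z^j$ and $\gamma=g(0,\cdot)$. Then $\delta\sigma=-(f_0,\gamma)|_S$. Vary $\Xi=\oL\bar w/\oL\oz$ and use \eqref{Xi}. Up to a term independent of $z$, this gives
\[
\delta\varphi=[\varphi,\gamma]+\big(2i\,\varphi(\bar f_0)-\bar f_1\big)\varphi-f\varphi_z-2\bar f_0\psi+\epsilon\omega z^3\partial_1 .
\]
Here $\varphi=z\partial_1+\frac12z^2D+\kappa\omega z^4\partial_3$ and $\psi=\frac12z\bar D+\vartheta\omega z^2\partial_3$ are regarded as vector fields in $u$.

Put $\zeta=\gamma^2-i\gamma^3$ and $\chi=\bar f_0$ on $S$. The conditions on $V^2_{21}-iV^3_{21}$, $V^1_{31}$ and $V^2_{41}$ read
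\[
D\zeta=-4i\vartheta\omega\chi,\qquad iD\chi-f_3+\epsilon\omega=0,\qquad \tfrac i2D\chi-f_3+\kappa\omega\,\partial_t\gamma^2=0 .
\]
Eliminating $f_3$, we obtain
\begin{equation}\label{lin}
D\zeta=-4i\vartheta\omega\chi,\qquad D\chi=-i\omega\big(\kappa\,\partial_t(\zeta+\bar\zeta)-2\epsilon\big).
\end{equation}
Conditions \eqref{bc} say that $\bar D\zeta=0$ on $\ell_3$ and $\bar D\chi=0$ on $\ell_2$. Since $\omega$ vanishes on the axes, $\zeta=0$ on $\ell_3$ and $\chi=0$ on $\ell_2$.

All these identities are polynomial in the parameters, so we may set $\bar\epsilon=\bar\kappa=0$ while keeping $\epsilon,\kappa$ free. The conjugates of \eqref{lin} then give $\bar\chi=\bar\zeta=0$. Therefore
\[
\chi=\epsilon\sum_{j\ge0}(\vartheta\kappa)^j\chi_j,\qquad \zeta=\epsilon\vartheta\sum_{j\ge0}(\vartheta\kappa)^j\zeta_j ,
\]
where $\chi_j,\zeta_j$ are homogeneous polynomials and $\zeta_j$ has degree $d_j=(j+1)(4N+1)+1$.

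\emph{Step 4: factorial growth.} Restrict to the segment $t=i(1-s)$, $0\le s\le1$. On it $D=d/ds$ and $\omega=s^N(1-s)^N$, and Euler's identity gives $i\partial_t\zeta_j=d_j\zeta_j-s\,d\zeta_j/ds$. Up to nonzero constant factors in geometric progression, $\chi_j$ and $\zeta_j$ thus restrict to the functions
\[
\mathsf F_0=\int_s^1\omega,\qquad \mathsf G_j=\int_0^s\omega\,\mathsf F_j,\qquad \mathsf F_{j+1}=\int_s^1\omega\,(d_j\mathsf G_j-s\mathsf G_j').
\]
If $\mathsf F_j$ is nonnegative and decreasing, then $\mathsf G_j\ge s\mathsf G_j'/(N+1)$, and so $d_j\mathsf G_j-s\mathsf G_j'\ge(j+1)\mathsf G_j$. Hence $\mathsf F_{j+1}$ is nonnegative and decreasing too, and
\[
\mathsf F_{j+1}(\tfrac12)\ge(j+1)\Big(\int_0^{1/2}\omega\Big)^2\,\mathsf F_j(\tfrac12).
\]
So $\mathsf F_j(\frac12)$ grows faster than any geometric progression. But $\chi_j$ has degree $O(j)$, and by Step 2 its coefficients grow at most geometrically. This contradiction proves the proposition.
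\end{proof}

\end{document}
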